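\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\until}{\mathbin{\mathsf{Until}}}
\newcommand{\since}{\mathbin{\mathsf{Since}}}
\newcommand{\suntil}{\mathbin{\mathsf{Until}^s}}
\newcommand{\ssince}{\mathbin{\mathsf{Since}^s}}
\newcommand{\TLs}{\mathit{TL}(\mathsf{Until},\mathsf{Since},\mathsf{Until}^s,\mathsf{Since}^s)}
\newcommand{\FO}{\mathit{FOMLO}}
\newcommand{\true}{\mathbf{True}}
\newcommand{\false}{\mathbf{False}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\some}{\mathsf{Somewhere}}
\newcommand{\bind}[1]{{\downarrow}#1.\,}

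\begin{document}

\title{A Short Proof of Stavi's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Stavi's theorem, Until, Since and two modalities that look across gaps
express every first-order property of a point in a labeled linear order.
We give a short, self-contained and constructive proof. It shows directly
that an atom which names the current point can be eliminated from any
temporal formula. The theorem follows by doing this once for each variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Temporal logic describes the behavior of a system by means of modalities,
without variables for moments of time, and it has been a standard
specification language since the work of Pnueli \cite{Pnu77}. The usual
modalities are definable in the First-Order Monadic Logic of Order ($\FO$).
One therefore asks when nothing is lost by giving up variables, that is, when
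every $\FO$ formula with one free variable has a temporal equivalent.

Kamp \cite{Kam68} proved that Until and Since suffice over Dedekind complete
orders. They do not suffice in the presence of gaps \cite{GHR94}. Stavi's
theorem says that two further modalities, $\suntil$ and $\ssince$, are enough
for all linear orders. Gabbay, Hodkinson and Reynolds proved it by games
\cite{GHR93} and by separation \cite{GHR94}. The simplest proof that we know
of is due to Rabinovich \cite{Rab18}. It puts first-order formulas into an
existential normal form, and most of it is devoted to showing that this form
is closed under negation.

The aim of this paper is a simpler proof. Let $F$ be a temporal formula with
an extra atom $X$ that holds at just one point $a$. We cut the order into a
fixed number of intervals, on each of which $F$ agrees with a formula without
$X$. The intervals are \emph{determined} by $a$, rather than existentially
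quantified, so the same intervals serve for $\neg F$. Moreover, a temporal
formula evaluated at $a$ can tell whether a given formula holds somewhere in a
given one of these intervals. It follows that the truth of $F$ at $a$ can be
expressed without $X$, and this is all that is needed to translate a
quantifier.

Sect.~\ref{sect:prel} fixes the definitions and states the theorem.
Sect.~\ref{sect:pieces} introduces our intervals, called pieces, and shows how
to split them. Sect.~\ref{sect:stavi} derives Stavi's theorem from one
proposition, which is proved in Sect.~\ref{sect:resolve}.
Sect.~\ref{sect:related} compares the proof with earlier ones.

\section{Preliminaries}\label{sect:prel}

The orders, logics and modalities considered here are those of \cite{Rab18}.

\subsection{Intervals and gaps in linear orders}

Let $(T,<)$ be a linear order. An \emph{interval} is a convex subset of $T$;
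it may be empty and need not have endpoints. A \emph{gap} is a downward closed
set $g$, different from $\emptyset$ and $T$, such that $g$ has no last point
and $T\setminus g$ has no first point. We write $t<g$ for $t\in g$ and $g<t$
for $t\notin g$, and we allow gaps as ends of intervals, as in $[s,g)$ and
$(g,u)$. If $g<u$, then $(g,u)$ is non-empty. An order without gaps is
\emph{Dedekind complete}.

\subsection{First-order monadic logic and temporal logic}

Let $\Sigma$ be a non-empty set of \emph{atoms}. A \emph{$\Sigma$-chain} $\mM$
is a linear order $(T,<)$ together with a subset of $T$ for each atom. The
formulas of $\FO$ over $\Sigma$ are built from $x<y$, $x=y$ and $P(x)$, for
$P\in\Sigma$, by Boolean connectives and $\exists$, with the usual semantics.

The \emph{temporal formulas} over $\Sigma$, which make up the logic $\TLs$,
are built from the atoms by Boolean connectives and four binary modalities.
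They are evaluated at points of a chain, and $\true$ and $\false$ are the usual
abbreviations. We say that $A$ \emph{holds on} a set of points if it holds at
each of them, and that the set \emph{meets} $A$ if $A$ holds at one of them at
least.

A gap $g>t$ is an \emph{$A$-gap of $t$} if $A$ holds on $(t,g)$, and $(g,u)$
meets $\neg A$ for every $u>g$. A point has at most one $A$-gap. The
modalities have the following meaning.
\begin{itemize}
\item $A\until B$ holds at $t$ if there is a \emph{witness} $u>t$ such that
  $B$ holds at $u$ and $A$ holds on $(t,u)$.
\item $A\suntil B$ holds at $t$ if $t$ has an $A$-gap $g$, and $B$ holds on
  $(g,u)$ for some $u>g$.
\item $\since$ and $\ssince$ are their mirror images, obtained by reversing
  the order.
\end{itemize}
We write $\some(A)$ for $A\vee(\true\until A)\vee(\true\since A)$. It holds at
every point if $T$ meets $A$, and at no point otherwise.

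\begin{lem}[Locality]\label{lem:local}
Let $t<s$.
\begin{enumerate}
\item If $A\wedge\neg B$ fails at $s$, then the truth of $A\until B$ at $t$
  depends only on the values of $A$ and $B$ on $(t,s]$.
\item If $A$ fails at $s$, then the same is true of $A\suntil B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If there is a witness after $s$, then $A$ holds on $(t,s]$. Hence $B$
holds at $s$, and $s$ is itself a witness.
(2) An $A$-gap of $t$ must lie before $s$, and in the definitions it suffices
to consider points $u\le s$.
\end{proof}

\subsection{Kamp's and Stavi's theorems}

A temporal formula $A$ and an $\FO$ formula $\varphi(x)$ are \emph{equivalent}
if they hold at the same points in every chain.

\begin{thm}[Stavi]\label{thm:stavi}
Every formula of $\TLs$ is equivalent to an $\FO$ formula with one free
variable, and conversely.
\end{thm}

In a Dedekind complete chain, $A\suntil B$ and $A\ssince B$ are false
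everywhere. Thus Theorem~\ref{thm:stavi} contains Kamp's theorem, that
$\until$ and $\since$ suffice over such chains.

The translation into $\FO$ only requires a first-order definition of each
modality. For $\until$ we have given one. For $P\suntil Q$ at $x$, let $R(y)$
stand for $\exists w\,(x<w<y\wedge\neg P(w))$, and take the conjunction of
\begin{gather*}
\forall y\,\bigl(x<y\wedge\neg P(y)\to R(y)\bigr),\qquad
\forall y\,\bigl(\neg R(y)\to\exists z\,(y<z\wedge\neg R(z))\bigr),\\
\exists y\,\bigl(R(y)\wedge\forall z\,(z<y\wedge R(z)\to Q(z))\bigr).
\end{gather*}
It says that $\{y\mid\neg R(y)\}$ is a $P$-gap of $x$, just after which $Q$
holds. The rest of the paper proves the converse direction.

\section{Pieces}\label{sect:pieces}

In this section we define the intervals used in the proof and establish their
closure properties. From now on, \emph{formula} without qualification means
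temporal formula over $\Sigma$.

For an interval $I$ and a formula $A$, put
\begin{align*}
\pre(I,A)&:=\{t\in I\mid A\text{ holds at all }s\in I\text{ with }s<t\},\\
\suf(I,A)&:=\{t\in I\mid A\text{ holds at all }s\in I\text{ with }s>t\}.
\end{align*}
These are an initial and a final segment of $I$. Nothing is required of $t$
itself. In particular, $\suf(I,\false)$ consists of the last point of $I$ if
there is one, and is empty otherwise.

A \emph{pointed chain} is a pair $(\mM,a)$, where $a$ is a point of the
$\Sigma$-chain $\mM$. A condition on pointed chains is \emph{definable} if some
formula holds at $a$ in $\mM$ exactly when $(\mM,a)$ satisfies the condition.
Boolean combinations of definable conditions are definable.

An \emph{anchored interval} is a rule that assigns an interval of $\mM$ to
every pointed chain $(\mM,a)$; an example is $(a,\infty)$. We omit the argument
$(\mM,a)$. Identities and equivalences that involve anchored intervals are
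asserted for all pointed chains, and the formulas in them never depend on the
pointed chain.

\begin{defi}[Pieces]\label{def:piece}
An anchored interval $I$ is a \emph{right piece} if:
\begin{enumerate}
\item[(P1)] There is a formula $D$, called a \emph{guard} of $I$, such that
  for all $s\in I$ and $t>s$,
  \[ t\in I \iff D\text{ holds on }[s,t). \]
\item[(P2)] For all formulas $A$ and $B$, the condition ``$\pre(I,A)$ meets
  $B$'' is definable.
\end{enumerate}
\emph{Left pieces} are defined by the mirror conditions, with $t<s$ and
$(t,s]$ in (P1), and $\suf$ in (P2). A \emph{piece} is a right or a left
piece.
\end{defi}

\begin{xmpl}\label{ex:initial}
The interval $(a,\infty)$ is a right piece: its guard is $\true$, and the
condition in (P2) is defined by $A\until B$. Symmetrically, $(-\infty,a)$ is a
left piece. The interval $\{a\}$ is a piece of both kinds: its guard is
$\false$, and the condition in (P2) is defined by $B$.
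\end{xmpl}

\begin{lem}\label{lem:basic}
Let $I$ be a piece, and let $A$ and $B$ be formulas.
\begin{enumerate}
\item If $I$ is a right piece, then there is a formula $E$ such that
  $\suf(I,A)$ is the set of points of $I$ at which $E$ holds.
\item The conditions ``$\pre(I,A)$ meets $B$'' and ``$\suf(I,A)$ meets $B$''
  are definable. So are ``$I$ meets $B$'', ``$A$ holds on $I$'', ``$I$ is
  empty'' and ``$I$ has a last point''.
\item For a definable condition $c$, let $I|c$ be $I$ when $c$ holds and
  $\emptyset$ otherwise. Then $I|c$ is a piece.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we may assume that $I$ is a right piece, with guard $D$.

(1) By (P1), a point $s\in I$ is followed by a point of $I$ at which $A$ fails
iff $D\wedge(D\until\neg A)$ holds at $s$. Let $E$ be the negation of this
formula.

(2) The first condition is (P2). As $I=\pre(I,\true)$, the condition ``$I$
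meets $B$'' is definable for every $B$. The others reduce to it:
$\suf(I,A)$ meets $B$ iff $I$ meets $E\wedge B$; $A$ holds on $I$ iff $I$ does
not meet $\neg A$; $I$ is empty iff it does not meet $\true$; and $I$ has a
last point iff $\suf(I,\false)$ meets $\true$.

(3) Keep the guard, and add $c$ as a conjunct to the conditions in (P2).
\end{proof}

\begin{lem}[Splitting]\label{lem:split}
Let $C$ be a formula. If $I$ is a right piece, then so are $\pre(I,C)$ and
$I\setminus\pre(I,C)$. If $I$ is a left piece, then so are $\suf(I,C)$ and
$I\setminus\suf(I,C)$.
\end{lem}

\begin{proof}
The two statements are mirror images, and we prove the first. Let $D$ be a
guard of $I$, and put $K:=\pre(I,C)$ and $J:=I\setminus K$. Then
$D':=D\wedge C$ is a guard of $K$, and $\pre(K,A)=\pre(I,C\wedge A)$ for every
$A$. So $K$ is a right piece.

Since $J$ is a final segment of $I$, it has guard $D$. It remains to define
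``$\pre(J,A)$ meets $B$''. Put $W:=D\wedge\bigl((D\wedge A)\until B\bigr)$. By
(P1), for every $s\in I$,
\begin{equation}\label{eq:W}
W\text{ holds at }s\iff
\text{for some }t\in I\text{ after }s,\ B\text{ holds at }t
\text{ and }A\text{ holds on }(s,t).
\end{equation}
Each of the following three cases is a definable condition, by
Lemma~\ref{lem:basic}(2) applied to $K$. Hence we may treat them separately.

\smallskip\noindent\textbf{Case 1: $K$ is empty.}
Then $J=I$, and we use (P2) for $I$.

\smallskip\noindent\textbf{Case 2: $K$ has a last point.}
Then $J$ consists of the points of $I$ after that point. By \eqref{eq:W},
$\pre(J,A)$ meets $B$ iff $\suf(K,\false)$ meets $W$, which is definable.

\smallskip\noindent\textbf{Case 3: $K$ is non-empty and has no last point.}
Then the guard $D'$ holds on $K$. It suffices to show that
\[
\pre(J,A)\text{ meets }B\iff K\text{ meets }D'\suntil(A\wedge W).
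\]

Suppose that $B$ holds at $t\in\pre(J,A)$. Every point of $J$ is preceded by a
point of $I$ at which $C$ fails, and the latter is in $J$ because $C$ holds on
$K$. Hence $J$ has no first point, there is a gap $g$ between $K$ and $J$, and
$g$ is a $D'$-gap of every point of $K$. By \eqref{eq:W}, $A\wedge W$ holds on
$(g,t)$.

Conversely, suppose that $s\in K$ has a $D'$-gap $g$, and that $A\wedge W$
holds on $(g,u)$ for some $u>g$. Since $D'$ is a guard of $K$, a point after
$s$ is in $K$ iff it is before $g$. Thus $J=\{t\in I\mid t>g\}$. Choose
$v\in(g,u)$. Both $D'$ and $W$ imply $D$, so $D$ holds on $[s,v)$ and $v\in I$.
By \eqref{eq:W} there is $t\in I$ after $v$ such that $B$ holds at $t$ and $A$
holds on $(v,t)$. As $A$ also holds on $(g,v]$, we have $t\in\pre(J,A)$.
\end{proof}

\section{Proof of Stavi's Theorem}\label{sect:stavi}

Let $X\notin\Sigma$ be a new atom. An \emph{$X$-formula} is a temporal formula
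over $\Sigma\cup\{X\}$. In a pointed chain $(\mM,a)$ we evaluate $X$-formulas,
at arbitrary points, by interpreting $X$ as $\{a\}$.

\begin{defi}[Partitions]
A \emph{refinement} of a sequence of pieces is obtained by finitely many steps
of the following kind: replace a member $I$ by two pieces $I',I''$ such that
$I=I'\cup I''$ and every point of $I'$ precedes every point of $I''$. A
\emph{partition} is a refinement of the sequence
$(-\infty,a),\ \{a\},\ (a,\infty)$.

A partition $I_1,\dots,I_n$ \emph{resolves} an $X$-formula $F$ if there are
formulas $B_1,\dots,B_n$ over $\Sigma$ such that, in every pointed chain, $F$
and $B_i$ agree (have the same truth value) at every point of $I_i$.
\end{defi}

In each pointed chain the members of a partition are consecutive intervals,
some of them possibly empty, that cover the chain. If a partition resolves
$F$, then so do its refinements.

For example, $\true\since(P\wedge(\true\since X))$ holds at $t$ iff $(a,t)$
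meets $P$. It agrees with $\false$ on $(-\infty,a)$, on $\{a\}$ and on
$\pre((a,\infty),\neg P)$, and with $\true$ on the rest of the chain. The
general statement is the following; we prove it in Sect.~\ref{sect:resolve}.

\begin{prop}[Resolution]\label{prop:resolve}
For every $X$-formula $F$, every partition has a refinement that resolves $F$.
\end{prop}

\begin{prop}[Elimination of a name]\label{prop:elim}
For every $X$-formula $F$ there is a formula over $\Sigma$, denoted
$\bind{X}F$, that agrees with $F$ at $a$ in every pointed chain $(\mM,a)$.
\end{prop}

\begin{proof}
Let $I_1,\dots,I_n$ resolve $X\wedge F$, with formulas $B_1,\dots,B_n$. Then
$F$ holds at $a$ iff $X\wedge F$ holds somewhere, that is, iff $I_i$ meets
$B_i$ for some $i$. This is definable by Lemma~\ref{lem:basic}(2).
\end{proof}

Since $\Sigma$ is arbitrary, Proposition~\ref{prop:elim} can be applied to one
name at a time, the other names being treated as ordinary atoms. This gives
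the remaining direction of Theorem~\ref{thm:stavi}.

\begin{thm}\label{thm:main}
For every $\FO$ formula $\varphi(x)$ there is an equivalent formula of $\TLs$.
\end{thm}

\begin{proof}
Take a new atom $X_y$ for each variable $y$. For a finite set $V$ of variables
put $\Sigma_V:=\Sigma\cup\{X_y\mid y\in V\}$. If $\nu$ assigns points of $\mM$
to the variables in $V$, let $\mM^\nu$ be the $\Sigma_V$-chain that expands
$\mM$ by interpreting each $X_y$ as $\{\nu(y)\}$.

For every $V$ and every $\FO$ formula $\psi$ with free variables in $V$, we
construct a temporal formula $\psi^*$ over $\Sigma_V$ such that, for all
$\mM$, all $\nu$ and all points $t$,
\[
\mM^\nu,t\models\psi^*\iff\mM,\nu\models\psi .
\]
The translation commutes with the Boolean connectives, and
\begin{align*}
P(y)^*&:=\some(X_y\wedge P), &
(y<z)^*&:=\some\bigl(X_y\wedge(\true\until X_z)\bigr),\\
(y=z)^*&:=\some(X_y\wedge X_z), &
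(\exists y\,\psi)^*&:=\some(\bind{X_y}\psi^*).
\end{align*}
The atomic clauses are clearly correct. In the last clause we rename $y$ so
that $y\notin V$, and we use Proposition~\ref{prop:elim} with $\Sigma_V$ in
place of $\Sigma$. By that proposition and the inductive hypothesis, for every
point $b$,
\[
\mM^\nu,b\models\bind{X_y}\psi^*
\iff \mM^{\nu[y\mapsto b]},b\models\psi^*
\iff \mM,\nu[y\mapsto b]\models\psi ,
\]
so this clause is correct too. The same equivalences, with $V=\emptyset$ and
$y=x$, show that $\bind{X_x}\varphi^*$ is equivalent to $\varphi(x)$.
\end{proof}

\section{Proof of Proposition \ref{prop:resolve}}\label{sect:resolve}

We use induction on $F$. Every partition resolves the atoms of $\Sigma$. It
also resolves $X$, which agrees with $\true$ on the pieces obtained from
$\{a\}$ and with $\false$ on the others. A partition that resolves $G$ also
resolves $\neg G$.

Now let $F$ be obtained from $G$ and $H$ by a binary connective or a modality.
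Applying the inductive hypothesis twice, we refine the given partition to a
partition $I_1,\dots,I_n$ such that $G$ and $H$ agree on $I_i$ with formulas
$G_i$ and $H_i$ over $\Sigma$. This partition resolves $G\wedge H$ and
$G\vee H$. Our notions are symmetric under reversal of the order, so only the
two future modalities remain. Put
\[
\begin{array}{lll}
F_i:=G_i\until H_i, &\quad S_i:=\suf(I_i,\,G_i\wedge\neg H_i)
   &\quad\text{if }F=G\until H,\\[3pt]
F_i:=G_i\suntil H_i, &\quad S_i:=\suf(I_i,\,G_i)
   &\quad\text{if }F=G\suntil H.
\end{array}
\]

\begin{lem}\label{lem:step}
For each $i$ the following hold.
\begin{enumerate}
\item $F$ agrees with $F_i$ on $I_i\setminus S_i$.
\item There is a definable condition $c_i$ such that, for every $t\in S_i$,
  $F$ holds at $t$ iff $c_i$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t\in I_i\setminus S_i$, then some $s\in I_i$ after $t$ satisfies the
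hypothesis of Lemma~\ref{lem:local}. Since $(t,s]\subseteq I_i$, the formulas
$G,H$ agree with $G_i,H_i$ on $(t,s]$, and that lemma applies.

\smallskip
(2) Let $t\in S_i$. Suppose first that $F=G\until H$. Then $G\wedge\neg H$
holds at all points of $I_i$ after $t$, so a witness can only lie in a later
piece. Thus $F$ holds at $t$ iff
\begin{quote}
for some $j>i$, $\pre(I_j,G_j)$ meets $H_j$, and $G_k$ holds on $I_k$ whenever
$i<k<j$.
\end{quote}
This condition does not mention $t$, and it is definable by
Lemma~\ref{lem:basic}(2).

Suppose now that $F=G\suntil H$. Then $G$ holds at all points of $I_i$ after
$t$. If no $I_j$ with $j>i$ meets $\neg G_j$, then $F$ fails at $t$. Otherwise
take the least such $j$, and put $K:=\pre(I_j,G_j)$ and
$L:=I_1\cup\dots\cup I_{j-1}$. Note that $G$ holds at all points of $L$ after
$t$.

\smallskip\noindent\textbf{Case 1: $K$ is non-empty.}
We claim that $F$ holds at $t$ iff $K$ meets $G_j\wedge F_j$. Suppose that $G$
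holds at some $s\in K$. For any such $s$, $G$ holds on $(t,s]$, so $t$ and $s$
have the same $G$-gap, if any, and $F$ has the same value at $t$ and at $s$.
Also $s\notin S_j$, because $G$ fails somewhere in $I_j$, necessarily after
$s$. By (1), $F$ agrees with $F_j$ at $s$, and the claim follows. If $G$ holds
nowhere in $K$, then a point of $K$ is the first point after $t$ at which $G$
fails. So $t$ has no $G$-gap, and both sides of the claim are false.

\smallskip\noindent\textbf{Case 2: $K$ is empty.}
Then every point of $I_j$ is preceded by a point of $I_j$ at which $G$ fails.
In particular, $I_j$ has no first point. So the only possible $G$-gap of $t$
is $L$, and it is one iff $L$ has no last point. Hence $F$ holds at $t$ iff
$L$ has no last point and $\pre(I_j,H_j)$ is non-empty.

\smallskip
The tests that determine $j$, select the case, and decide $F$ in each case do
not mention $t$. They are definable by Lemma~\ref{lem:basic}(2), since $L$ has
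a last point iff, for some $k<j$, $I_k$ has a last point and
$I_{k+1},\dots,I_{j-1}$ are empty. We obtain $c_i$ as a disjunction over
$j=i+1,\dots,n$ and the two cases.
\end{proof}

We finish by refining each $I_i$. If $I_i$ is a right piece, leave it as it
is; by Lemma~\ref{lem:basic}(1), some formula $E$ defines $S_i$ within it.
Otherwise, use Lemma~\ref{lem:split} to replace it by $I_i\setminus S_i$ and
$S_i$, and take $E:=\false$ for the first and $E:=\true$ for the second. Each
resulting piece $J\subseteq I_i$ now has a formula $E$ that holds at $t\in J$
iff $t\in S_i$.

Replace each such $J$ by $J|c_i$ and $J|\neg c_i$. These are pieces by
Lemma~\ref{lem:basic}(3), and in each pointed chain one of them is empty, so
this is a refinement step. By Lemma~\ref{lem:step}, $F$ agrees with
$E\vee F_i$ on $J|c_i$, and with $\neg E\wedge F_i$ on $J|\neg c_i$. The new
partition therefore resolves $F$. This proves
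Proposition~\ref{prop:resolve}, and with it Stavi's theorem. \qed

\medskip
The proof is an algorithm. Every piece that it uses is obtained from
Example~\ref{ex:initial} by Lemmas~\ref{lem:basic}(3) and~\ref{lem:split}.
Their proofs compute the guard, and the formulas required by (P2), by
recursion on the construction of the piece. All other formulas were given
explicitly.

\section{Related Works}\label{sect:related}

The proofs of Stavi's theorem by games \cite{GHR93} and by separation
\cite[Chapter~11]{GHR94} both pass to chains in which gaps have been filled
with new points. Rabinovich \cite{Rab18}, extending his proof of Kamp's
theorem \cite{Rab14}, avoids this, and his proof is the closest to ours. From
it, and from the earlier work of Gabbay, Pnueli, Shelah and Stavi
\cite{GPSS80}, we take the idea of dividing a chain into finitely many
intervals described by temporal formulas. The use of $\suntil$ to step from one
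such interval to the next, as in Lemma~\ref{lem:split}, also appears in
\cite{Rab18}.

The difference is that a partition formula of \cite{Rab18} asserts that a
suitable partition \emph{exists}, and its negation has to be brought back to
the same form. This is done in \cite[Sect.~5]{Rab18} by two inductions on the
length of a pattern, with five and six cases apart from mirror images, which
are linked by a third induction. The cases compare a cut defined from the left
end of an interval with a cut defined from its right end. Our partition is a
function of a single point, and every cut is defined by moving away from that
point. Negation is then immediate, cuts defined from opposite ends are never
compared, and no normal form for formulas with several free variables is
needed. What is left is the three cases of Lemma~\ref{lem:split} and the
evaluation of the two modalities in Lemma~\ref{lem:step}.

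Ten Cate and Gastin \cite{CG26} recently gave a new proof of Kamp's theorem
for finite words, where there are no gaps. It decomposes first-order formulas
into chains of temporal programs, and its main work is the closure of programs
under relative complement and intersection.

The reduction in Theorem~\ref{thm:main} is not new. Replacing a variable by
new atoms, and removing these afterwards, is how Gabbay derives expressive
completeness from separation \cite{Gab81,GHR94}; see also \cite{HR05}. There
the atoms are removed by rewriting a formula into its pure past, present and
future parts, which we do not need to do. In the language of hybrid logic, $X$
is a nominal and $\downarrow$ is the binder, and $\psi\mapsto\psi^*$ is the
standard translation of first-order logic into that language; see \cite{ABM01}
and, for linear orders, \cite{FRS03}. Cutting an interval deterministically, at
the first or last occurrence of a letter, is familiar from unambiguous interval
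logic on finite words \cite{LPS08}. The contribution of the present paper is
the direct proof, by means of pieces, that the binder can be eliminated over
all linear orders.

\end{document}
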